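# Nominals and inverse roles in description logics with concrete domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Demri and Gu proved that $\mathcal{ALCO}(\mathcal D)$ and $\mathcal{ALCI}(\mathcal D)$ consistency are in $k$-ExpTime under four conditions on the concrete domain $\mathcal D$. They left the combined logic $\mathcal{ALCOI}(\mathcal D)$ open. We define a syntactic parameter, the *width*, which is 0 for both of their logics. We extend their bound to all $\mathcal{ALCOI}(\mathcal D)$ ontologies of width 1 and remove one of the four conditions. This is sharp: width 2 is undecidable over Allen's interval algebra. Over the rationals and the integers, the full logic is NExpTime-complete, and we determine the complexity at every width. We also give general criteria for decidability and undecidability.

## 1. Introduction

### 1.1 Previous results

Lutz and Miličić [13] proved that $\mathcal{ALC}(\mathcal D)$ with general concept inclusions is decidable for $\omega$-admissible domains. These include Allen's interval algebra and the region calculus RCC8. Borgwardt, De Bortoli and Koopmann [6] obtained an ExpTime bound when constraint satisfaction over $\mathcal D$ is in ExpTime. Baader, Borgwardt, De Bortoli and Koopmann [2] added nominals and cardinality constraints, but not inverse roles. ExpTime bounds for the integers are due to Labai, Ortiz and Šimkus [10] and to Demri and Quaas [8].

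The main theorem of Demri and Gu [7] puts $\mathcal{ALCO}(\mathcal D)$ consistency in $k$-ExpTime under conditions (C1)–(C4) below. They extend it to functional roles, to constraint assertions, to the integers, and to inverse roles *without* nominals.

They leave the decidability of $\mathcal{ALCOI}(\mathcal D)$ open, even over $(\mathbb Q,<)$, and I know of no later result on it. The obstacle is that a nominal can be forced to have infinitely many successors, whose values it may then compare.

### 1.2 Definitions

**Domains.** A concrete domain $\mathcal D$ is a relational structure. A *constraint* is a Boolean combination of atoms. For a finite set $\Sigma$ of predicates, a *$\Sigma$-diagram* on a finite set $X$ of variables contains exactly one of $\alpha,\neg\alpha$ for each $\Sigma$-atom $\alpha$ over $X$.

- **(C1)** For every finite $\Sigma$ (only the full signature, if that is finite), one of the following holds.
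  - *Completion.* If $S$ is a satisfiable $\Sigma$-diagram on $X$ and $Y\subseteq X$, every valuation of $Y$ satisfying $S|_Y$ extends to one satisfying $S$.
  - *Amalgamation and compactness.* Two satisfiable finite sets of $\Sigma$-literals that restrict to the same diagram on their common variables have a satisfiable union. A countable set of $\Sigma$-literals is satisfiable if all its finite subsets are.
- **(C2)** The arities of the predicates are bounded.
- **(C3.$k$)** Satisfiability of finite sets of literals is in $k$-ExpTime, where $k\ge1$.
- **(C4)** Equality is a predicate of $\mathcal D$.

In [7], completion is stated for arbitrary finite sets of literals. We need it only for diagrams.

We write $\mathbb Q$ and $\mathbb Z$ for these sets equipped with $<$, $=$, and a test $=_c$ for every element $c$. Constants are in binary unless stated otherwise. The domain $\mathbb Q$, Allen's algebra and RCC8 satisfy all four conditions with $k=1$ [7, 13]. The domain $\mathbb Z$ fails (C1).

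**The logic.** A *role* $R$ is a role name $r$ or its inverse $r^-$, with $(r^-)^-=r$. A *feature* $f$ denotes a partial function from the elements of an interpretation to $\mathcal D$. A *path* $p$ is $f$ or $Rf$. Accordingly, $p(d)$ is the set of $f$-values of $d$, or of the $R$-successors of $d$.

Concepts are built from concept names, nominals $\{a\}$, $\top$ and $\bot$, using $\neg$, $\sqcap$, $\sqcup$, $\exists R.C$, $\forall R.C$ and the *CD-restrictions*
$$\exists u_1{:}p_1,\dots,u_j{:}p_j.\,\Theta\qquad\text{and}\qquad\forall u_1{:}p_1,\dots,u_j{:}p_j.\,\Theta .$$
These hold at $d$ if some tuple, respectively every tuple, in $p_1(d)\times\dots\times p_j(d)$ satisfies the constraint $\Theta$. We omit the variables when they are used in order, as in $\exists p_1,p_2.{<}$.

An ontology $\mathcal O$ is a finite set of inclusions $C\sqsubseteq C'$ and assertions $a{:}C$, $(a,b){:}r$ and $\Theta(f_1(a_1),\dots,f_j(a_j))$. It is *consistent* if it has a model. As usual, we put concepts in negation normal form, merge the inclusions into a single $\top\sqsubseteq C_0$, and assume that some individual name occurs. Let $n$ be the resulting length.

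**Width.** Let $\mathrm{Nom}$ be the set of names that occur in nominals.

- A role is *generating* if it occurs as the role $R$ of some $\exists R.C$, or in an existential CD-restriction.
- A role $R$, and each path $Rf$, is *crowded* if $R^-$ is generating.
- A universal CD-restriction $C$ is *shielded* where it occurs in the form $C^\circ:=C\sqcap\bigsqcap_{a\in\mathrm{Nom}}\neg\{a\}$. We treat $C^\circ$ as an indivisible concept. If $\mathrm{Nom}=\emptyset$, every occurrence counts as shielded.

The *width* of $\mathcal O$ is the largest number of variables bound to crowded paths in one unshielded universal CD-restriction. It is 0 if there is no such restriction.

All our upper bounds also allow roles that are not crowded to be declared functional. The lower bounds do not use functional roles.

### 1.3 New results

**Theorem 1.** If $\mathcal D$ satisfies (C1), (C2) and (C3.$k$), then consistency of $\mathcal{ALCOI}(\mathcal D)$ ontologies of width at most 1 is in $k$-ExpTime. Over $\mathbb Z$ it is in ExpTime.

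Ontologies without inverse roles have width 0, and so do ontologies without nominals. Theorem 1 therefore contains the main theorem of [7] and the extensions listed above, and it does not need (C4). The example given in [7, §5.3] as beyond the reach of that method has width 1.

A *pairing* in $\mathcal D$ is a constraint $\psi$ together with values $a_i,b_j,c_{ij}$, for $i,j\in\mathbb N$, such that $\psi(a_i,b_j,c_{i'j'})$ holds exactly when $(i,j)=(i',j')$.

**Theorem 2.**

(a) Over Allen's interval algebra, consistency is undecidable at width 2. This holds with one nominal and only CD-restrictions $\exists p_1,p_2.P$ and $\forall p_1,p_2.P$, possibly negated, where $P$ is a basic relation.

(b) Over every domain with equality and a pairing, consistency is undecidable at width 6. This includes RCC8.

**Theorem 3.** Consistency for $\mathcal{ALCOI}(\mathcal D)$ is complete for the following classes.

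| $\mathcal D$ | width $\le1$ | width $\le w$, for fixed $w\ge2$ | unrestricted |
|---|---|---|---|
| $\mathbb Q$, or an infinite set with $=$ | ExpTime | ExpTime | NExpTime |
| $\mathbb Z$, unary constants | ExpTime | ExpTime | NExpTime |
| $\mathbb Z$, binary constants | ExpTime | NExpTime | NExpTime |

In particular, $\mathcal{ALCOI}(\mathbb Q)$ is ExpTime-complete in the syntax of [2, 6], where each CD-restriction has a single atom.

An *$m$-colouring* of $\mathcal D$ is an $m$-tuple $\beta$ of finite subsets of $\mathcal D$. Write $\beta\preceq\beta'$ if $g(\beta)\subseteq\beta'$ componentwise for some automorphism $g$ of $\mathcal D$.

**Theorem 4.** Suppose that the weak monadic second-order theory of $\mathcal D$ is decidable and that $\preceq$ is a well-quasi-order for every $m$. Then $\mathcal{ALCOI}(\mathcal D)$ consistency is decidable.

Theorems 2 and 4 together classify all countably infinite homogeneous graphs (Corollary 10). I do not obtain a classification of all domains, and I do not treat the cardinality constraints of [2].

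## 2. Constraint programs

We use a variant of the tree constraint automata of [7, 8]. It passes values as arguments instead of copying them with equality.

A *program* has finitely many *states*, each with an arity, and finitely many rules
$$q(\bar x)\leftarrow\Theta;\ q_1(\bar y_1),\dots,q_d(\bar y_d).$$
The variables in $\bar x$ are distinct. The constraint $\Theta$ and the body atoms may use further variables, and $\Theta$ may use truth constants. A nullary state $\mathsf{start}$ occurs in no body.

A *fact* is a state applied to values. A *solution* over a structure $E$ is a set $W$ of facts such that:

- $\mathsf{start}\in W$;
- every fact in $W$ is the head of a rule instance whose constraint is true and whose body facts lie in $W$.

A program is *small* if its size is $2^{\mathrm{poly}(n)}$, each rule has $\mathrm{poly}(n)$ variables and body atoms, and the list of its predicates has length $\mathrm{poly}(n)$.

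**Lemma 5.** Under (C1), (C2) and (C3.$k$), solvability of small programs is decidable in time $k$-fold exponential in $\mathrm{poly}(n)$. Over $\mathbb Z$ it is decidable in time $2^{\mathrm{poly}(n)}$.

*Proof.* For the first claim we use type elimination [14] and gluing as in [6, 7, 13].

First remove repeated variables from body atoms. For each state $q$ and each equivalence $\sim$ on its argument positions, introduce a state $(q,\sim)$ with one argument per class. Its rules are those of $q$ with the head variables identified according to $\sim$. In these rules, replace each body atom by the state that records its pattern of repetitions, and list each argument once. Solutions translate in both directions by repeating arguments. The program remains small.

Let $\Sigma$ be the signature of $\mathcal D$ if it is finite, and the set of predicates of the program otherwise. A *symbolic fact* is a state with a $\Sigma$-diagram on its arguments. A *symbolic instance* is a rule with a satisfiable $\Sigma$-diagram on its variables that makes its constraint true. By restriction, it has a symbolic head and symbolic body facts.

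By (C2), diagrams have polynomial size. So all symbolic instances can be listed using $2^{\mathrm{poly}(n)}$ satisfiability tests of polynomial size. By repeated deletion, compute the largest set $G$ of symbolic facts in which every member is the head of a symbolic instance with body in $G$. We claim that the program is solvable exactly when $\mathsf{start}\in G$.

The symbolic facts realised in a solution are never deleted. This proves one direction.

Conversely, unfold $G$ from $\mathsf{start}$ into a tree of symbolic instances. Identify the head variables of each child with the arguments of the corresponding body atom of its parent, and make all other variables fresh. No atom repeats a variable, so the renaming at each node is injective. Thus the diagrams $S_0,S_1,\dots$ of the nodes, in breadth-first order, are satisfiable. The diagram $S_i$ shares with the earlier ones only its head variables $Y_i$, and it agrees on $Y_i$ with the diagram of its parent.

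- Under completion, extend a satisfying valuation one node at a time.
- Otherwise, suppose that $S_0\cup\dots\cup S_{i-1}$ is satisfiable. Its restriction to $Y_i$ contains the diagram $S_i|_{Y_i}$, and hence equals it. Amalgamation lets us add $S_i$. Compactness then applies to the whole union.

In both cases $\bigcup_iS_i$ has a satisfying valuation. It turns the tree into a solution.

For $\mathbb Z$ we use the following consequence of [8, Lemma 4.15], also quoted in [7, §5.4]. Consider Büchi tree automata with $b$ integer registers and transitions $(q,(\Theta_1,q_1),\dots,(\Theta_d,q_d))$, where $\Theta_i$ relates the registers of a node to those of its $i$-th child. Nonemptiness is decidable in time $(s(\kappa+2))^{\mathrm{poly}(b,d)}$, where $s$ is the size of the automaton and $\kappa$ bounds the absolute values of its constants.

Turn each rule into a transition. The registers hold the variables of the rule, head variables first. The constraint $\Theta_i$ states $\Theta$ and equates the first registers of child $i$ with $\bar y_i$. Pad to a common positive degree with a sink state, and make all states accepting. The automaton is nonempty exactly when the program is solvable, and the time bound is $2^{\mathrm{poly}(n)}$. ∎

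## 3. Width one: proof of Theorem 1

A *labelled structure* interprets roles, features and individual names, and gives each element $d$ a set $t(d)$ of subconcepts of $\mathcal O$. A *hub* is an element named by a member of $\mathrm{Nom}$. We use three conditions on an element $d$.

- **(Loc)** The label $t(d)$ contains $C_0$, but neither $\bot$ nor a pair $A,\neg A$. It contains both conjuncts of each of its conjunctions and a disjunct of each of its disjunctions. It contains $\{a\}$ only if $a$ names $d$, and $\neg\{a\}$ only if $a$ does not name $d$. It contains a shielded restriction only if $d$ is not a hub.
- **(Ex)** For each $\exists R.C\in t(d)$, some $R$-successor of $d$ has $C$ in its label. Each existential CD-restriction in $t(d)$ is true at $d$.
- **(All)** For each $\forall R.C\in t(d)$, every $R$-successor of $d$ has $C$ in its label. Each universal CD-restriction $C$ with $C\in t(d)$ or $C^\circ\in t(d)$ is true at $d$. For each functional $R$, the element $d$ has at most one $R$-successor.

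In a labelled structure, an assertion $a{:}C$ means $C\in t(a)$.

Suppose the assertions hold and the three conditions hold everywhere. Interpret each concept name $A$ as $\{d:A\in t(d)\}$. By induction on concepts, every element satisfies its label, so we obtain a model. Conversely, a model labelled by its true subconcepts satisfies all the conditions.

In a model, fix for each $d$ a set $\mathrm{Wit}(d)$ of at most $n$ pairs $(R,e)$, with $R$ generating and $e$ an $R$-successor of $d$, such that these edges alone give (Ex) at $d$.

**Lemma 6.** From $\mathcal O$ of width at most 1 one can compute a small program $\Pi_{\mathcal O}$ in time $2^{\mathrm{poly}(n)}$ such that, over every structure $E$, the ontology is consistent exactly when the program is solvable. The constraints of $\Pi_{\mathcal O}$ are positive Boolean combinations of instances of constraints of $\mathcal O$.

*Proof.* As in [7, 16], we carry information about the named elements through a tree. We also carry their witnesses, and we test each edge into a hub at the node that creates it.

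A *profile* is a label together with a partial assignment of values to features. Write $\pi(d)$ for the profile of $d$. A profile is *anonymous* if it satisfies (Loc) at an unnamed element.

A *core* $K$ is a finite labelled structure with the following properties.

- It has at most $n^2$ unnamed elements, called *leaves*. Each leaf lies on exactly one edge, which makes it an $R$-successor of a named element for some generating $R$.
- The assertions hold, (Loc) holds everywhere, and (Ex) and (All) hold at the named elements.

A hub $h$ of $K$ *accepts* $(R,\pi)$ if (All) still holds at $h$ after we add to $K$ one new $R$-successor of $h$ with profile $\pi$.

A *task* is a tuple $(K,\pi',R,\pi)$ with $R$ generating. It describes an element of profile $\pi$ that is an $R$-successor of a parent of profile $\pi'$.

An *expansion* of this task lists at most $n$ *children* $(R_i,\pi_i)$ and at most $n$ *links* $(R'_j,h_j)$. The roles are generating, the $\pi_i$ are anonymous, and the $h_j$ are hubs of $K$. We require:

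1. Each $h_j$ accepts $((R'_j)^-,\pi)$.
2. (Ex) and (All) hold at an element of profile $\pi$ whose neighbours are exactly an $R^-$-successor of profile $\pi'$, a separate $R_i$-successor of profile $\pi_i$ for each $i$, and the $R'_j$-successor $h_j$ for each $j$.

The *subtasks* of the expansion are the tasks $(K,\pi,R_i,\pi_i)$.

**Claim.** $\mathcal O$ is consistent exactly when there are a core $K$ and a set $W$ of tasks over $K$ such that $W$ contains the task of each leaf, and each task in $W$ has an expansion whose subtasks lie in $W$.

Suppose $\mathcal O$ has a model. Let $K$ consist of its named elements with all edges between them, together with a leaf copy of $e$ for each named $d$ and each $(R,e)\in\mathrm{Wit}(d)$ with $e$ unnamed. Let $W$ contain $(K,\pi(d),R,\pi(e))$ whenever $R$ is generating and $e$ is an $R$-successor of $d$ that is not a hub.

Expand such a task using $\mathrm{Wit}(e)$. Pairs whose target is a hub become links, and the others become children. Every element that is not a hub has an anonymous profile. The witnesses give (Ex).

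In the core and in requirements 1 and 2, every successor copies an actual successor along the same role. Along a role that is not crowded, no actual successor is copied twice. Hence (All) is inherited from the model in each case.

Conversely, start from $K$ and expand every unnamed element once, in breadth-first order, adding its children and links. Consider the limit structure. The assertions and (Loc) hold. We check (Ex) and (All) for the three kinds of element.

- An unnamed element has the neighbours described in requirement 2, except that its parent may coincide with a linked hub. This changes no set of successor profiles and increases no number of successors.
- A named element that is not a hub has the same neighbours as in $K$.
- A hub $h$ keeps (Ex). It gains successors only along crowded roles, and it accepts each of them.

In the last case, a violation of (All) at $h$ would use at most one new edge. This is clear for $\forall R.C$. Functional roles are not crowded, so they gain no successors. A universal CD-restriction in $t(h)$ is unshielded by (Loc), so it has at most one variable on a crowded path. The violation would therefore occur already in $K$, or in $K$ with one accepted successor added. Both are impossible, which proves the claim.

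Now define the *shape* of a core, task or expansion by replacing its feature values by distinct variables. There are $2^{\mathrm{poly}(n)}$ shapes, each with $\mathrm{poly}(n)$ variables. For a fixed shape, a CD-restriction becomes a conjunction or disjunction of at most $\mathrm{poly}(n)^n$ instances of its constraint. A constraint assertion becomes one instance, or false if a value is undefined. All other requirements depend only on the shape.

Take the task shapes as states. For each core shape, add a rule with head $\mathsf{start}$ whose body lists the leaf tasks. For each task shape and expansion shape, add a rule whose body lists the subtasks. In each rule, the constraint expresses the corresponding requirements. By the claim, this program has the stated property. ∎

Lemmas 5 and 6 prove Theorem 1.

## 4. Lower bounds

ExpTime-hardness holds already for $\mathcal{ALC}$ with inclusions [17]. For the other bounds we use two standard problems about finite sets of tiles with horizontal and vertical compatibility relations.

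- Tiling $\mathbb N^2$ is undecidable [3].
- Tiling the $2^m\times2^m$ torus, with the first $m$ tiles of the bottom row prescribed, is NExpTime-hard [5, §6.1].

We use a nominal as a spy point [4]. The resulting uniqueness conditions resemble the key constraints of [12].

All the reductions share the following axioms, with roles $h,v,s,s_t$ and a feature $z$.

- $\mathcal{ALC}$ inclusions say that each element satisfies exactly one tile concept $T_t$, has an $h$-successor and a $v$-successor, and has compatible tiles at all such successors.
- Every feature $f$ that we use is total: $\top\sqsubseteq\exists f,f.{=}$.
- $\top\sqsubseteq\exists s^-.\{o\}$, and $T_t\sqsubseteq\exists s_t^-.\{o\}$ for each tile $t$.
- $o:\neg\exists s_tz,s_{t'}z.{=}$ for all tiles $t\ne t'$.

In any model, every element is an $s$-successor of $o$, and elements with the same $z$-value have the same tile.

Conversely, a tiling of the quadrant or torus gives a *standard model* of these axioms for any total features with $z$ injective. Its elements are the positions, $o$ is the origin, and $h,v$ are the grid steps. The roles $s,s_t$ contain only the edges that the axioms require.

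### 4.1 Proof of Theorem 2

Let $Z_{ij}$ be the set of elements reached from $o$ by $i$ steps along $h$ and $j$ steps along $v$, in any order. These sets are nonempty. If $z$ is constant on each of them, the model yields a tiling of $\mathbb N^2$. So it suffices to add axioms that force this and that can be satisfied in a standard model.

**(a)** The values are rational intervals $[p,q]$ with $p<q$. An interval *meets* another if it ends where the other begins. It *starts* (*finishes*) another if it is shorter and has the same left (right) endpoint. With features $x$ and $y$, add
$$\begin{aligned}
\top&\sqsubseteq\exists x,z.\mathsf{starts}\ \sqcap\ \exists y,z.\mathsf{finishes},\\
\top&\sqsubseteq\forall hx,x.\mathsf{meets}\ \sqcap\ \forall y,hy.{=}\ \sqcap\ \forall y,vy.\mathsf{meets}\ \sqcap\ \forall x,vx.{=},\\
o&:\neg\exists sx,sx.\mathsf{finishes}\ \sqcap\ \neg\exists sy,sy.\mathsf{starts}.
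\end{aligned}$$

By the last axiom, two $x$-values with the same right endpoint are equal. Hence the $x$-value of an $h$-successor is determined by the $x$-value of its predecessor. Steps along $v$ preserve $x$. So the value of $x$ on $Z_{ij}$ depends only on $i$. Symmetrically, the value of $y$ depends only on $j$. By the first axiom, $x$ and $y$ determine both endpoints of $z$.

In the standard model, give position $(i,j)$ the values
$$x=[-i-1,-i],\qquad y=[j,j+1],\qquad z=[-i-1,j+1].$$
All the axioms hold and $z$ is injective. Every CD-restriction has two variables, so the width is at most 2.

**(b)** For features $f,g,e$, let $\mathrm{tie}(f,g,e)$ consist of $\top\sqsubseteq\exists f,g,e.\psi$ and
$$o:\forall u_1,u_1'{:}sf,\ u_2,u_2'{:}sg,\ u_3,u_3'{:}se.\ \ \psi(\bar u)\wedge\psi(\bar u')\to(u_1=u_1'\leftrightarrow u_2=u_2').$$
It forces two elements to agree on $f$ exactly when they agree on $g$. Add
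$$\mathrm{tie}(x,\hat x,e_1),\quad\mathrm{tie}(x',\hat x,e_2),\quad\mathrm{tie}(\hat y,y,e_3),\quad\mathrm{tie}(\hat y,y',e_4),$$
together with
$$\begin{aligned}
\top&\sqsubseteq\forall x',hx.{=}\ \sqcap\ \forall y,hy.{=}\ \sqcap\ \forall y',vy.{=}\ \sqcap\ \forall x,vx.{=}\ \sqcap\ \exists x,y,z.\psi,\\
o&:\forall u_1{:}sx,\ u_2{:}sy,\ u_3,u_3'{:}sz.\ \ \psi(u_1,u_2,u_3)\wedge\psi(u_1,u_2,u_3')\to u_3=u_3'.
\end{aligned}$$
Throughout a model, $x$ determines $x'$, $y$ determines $y'$, and $(x,y)$ determines $z$. As in (a), $z$ is constant on each $Z_{ij}$.

In the standard model, give position $(i,j)$ the values
$$(x,x',\hat x)=(a_i,a_{i+1},b_i),\qquad(y,y',\hat y)=(b_j,b_{j+1},a_j),\qquad z=c_{ij},$$
$$(e_1,e_2,e_3,e_4)=(c_{ii},\ c_{i+1,i},\ c_{jj},\ c_{j,j+1}).$$
The definition of a pairing makes each of the families $(a_i)$, $(b_j)$, $(c_{ij})$ injective. Each feature $e_\ell$ ranges over a single diagonal of the array $(c_{ij})$, so the ties hold. The other axioms are immediate.

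For RCC8, take the regions $a_i=[3i,3i+1]\times\mathbb R$, $b_j=\mathbb R\times[3j,3j+1]$ and $c_{ij}=a_i\cap b_j$. They form a pairing for $\psi=\neg\mathsf{DC}(u_1,u_3)\wedge\neg\mathsf{DC}(u_2,u_3)$, where $\mathsf{DC}$ means "disconnected". ∎

### 4.2 NExpTime-hardness in Theorem 3

Use concept names $A_1,\dots,A_{2m}$ to encode a torus position. The usual $\mathcal{ALC}$ counter axioms make $h$ and $v$ increment the respective coordinate modulo $2^m$ and preserve the other. Further inclusions prescribe the initial tiles.

Every position then occurs in every model. It remains to force $z$ to depend only on the position, while allowing $z$ to be injective in the standard model.

**Any infinite domain with equality.** For each literal $\ell\in\{A_i,\neg A_i\}$, add $\ell\sqsubseteq\exists s_\ell^-.\{o\}$ with a new role $s_\ell$. Then add
$$o:\forall u,u'{:}sz,\ (u_\ell,u'_\ell{:}s_\ell z)_\ell.\ \ \Big(\bigwedge_{i\le2m}\ \bigvee_{\ell\in\{A_i,\neg A_i\}}(u=u_\ell\wedge u'=u'_\ell)\Big)\to u=u'.$$
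All the variables range over nonempty sets, because every position occurs. If $u,u'$ are the $z$-values of two elements at the same position, the other variables can be chosen to satisfy the premise. So $u=u'$.

In the standard model, let $s_\ell$ lead from $o$ exactly to the positions satisfying $\ell$, and take any injective $z$. The premise then implies that $u$ and $u'$ belong to the same position, so the axiom holds.

**The integers with binary constants, at width 2.** Read the $2m$ bits at $d$ as a number $\nu(d)\in[0,\kappa]$, where $\kappa=4^m-1$. With new roles $g$ and $g'$, require:

- if $\nu<\kappa$, then $\exists z,gz.{<}$ holds and every $g$-successor has number $\nu+1$;
- if $\nu>0$, then $\exists g'z,z.{<}$ holds and every $g'$-successor has number $\nu-1$;
- if $\nu=0$ then $z=0$, and if $\nu=\kappa$ then $z=\kappa$.

Following $g'$ down to 0 gives $z\ge\nu$. Following $g$ up to $\kappa$ gives $z\le\nu$. Thus $z=\nu$. In the standard model, take $z=\nu$ and let $g,g'$ be increment and decrement. ∎

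## 5. Upper bounds for the rationals and the integers

### 5.1 Bounding the sets seen by nominals

Let $\Gamma$ be the set of pairs $(a,p)$ with $a\in\mathrm{Nom}$ and $p$ a path of $\mathcal O$. We call these pairs *colours*, and put $m=|\Gamma|\le n^2$. Introduce a new unary domain predicate $B_{a,p}$ for each colour.

Let $U$ be a set of pairs $(a,C)$, where $a\in\mathrm{Nom}$ and $C$ is an unshielded universal CD-restriction of $\mathcal O$. Obtain $\mathcal O_U$ from $\mathcal O$ in two steps:

- replace each such $C$ by $C^\circ\sqcup\bigsqcup_{(a,C)\in U}\{a\}$;
- add $a:\forall u{:}p.\,B_{a,p}(u)$ for every colour $(a,p)$.

The crowded roles do not change, and $\mathcal O_U$ has width at most 1.

Let $\Phi_U$ be the conjunction, over all $(a,\ \forall u_1{:}p_1,\dots,u_j{:}p_j.\Theta)\in U$, of the first-order sentences
$$\forall u_1\in B_{a,p_1}\cdots\forall u_j\in B_{a,p_j}\ \Theta .$$

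**Lemma 7.** Let $E$ be any structure for the predicates of $\mathcal O$.

(i) If an expansion $(E,\bar B)$ satisfies $\Phi_U$, then every model of $\mathcal O_U$ over it is a model of $\mathcal O$ over $E$.

(ii) Given a model of $\mathcal O$ over $E$, put $B_{a,p}=p(a)$, and let $U$ consist of the pairs $(a,C)$ such that $a$ satisfies $C$. Then $\Phi_U$ holds and the model satisfies $\mathcal O_U$.

*Proof.* In (i) we have $p(a)\subseteq B_{a,p}$, so $a$ satisfies $C$ whenever $(a,C)\in U$. Each replacement concept thus implies the concept it replaces. All occurrences are positive, so $\mathcal O$ holds. In (ii), $\Phi_U$ holds by the choice of $U$, and each replacement concept has the same extension as the original. ∎

### 5.2 Cutting a coloured order

Fix $w\ge1$. Let $X$ be a linear order in which each $x$ has a set $\mathrm{col}(x)\subseteq\Gamma$.

A *pattern* is a possibly empty sequence $A_1\dots A_\ell$ of nonempty subsets of $\Gamma$ with $\sum_i|A_i|\le w$. It *occurs* in $Y\subseteq X$ if there are $y_1<\dots<y_\ell$ in $Y$ with $A_i\subseteq\mathrm{col}(y_i)$. There are at most $\rho=(2m+1)^w$ patterns: list the colours in order and mark where each set begins.

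The next lemma adapts the factorisation of words by their short subsequences, which goes back to Simon [18].

**Lemma 8.** $X$ has a partition into at most $2\rho$ nonempty convex *cells*, each designated a *point* or a *band*, with these properties.

- Every point is a singleton.
- Let $A_1\dots A_\ell$ be a pattern, and let $c_1\le\dots\le c_\ell$ be cells among which no point is repeated. If each $c_i$ contains some $x_i$ with $A_i\subseteq\mathrm{col}(x_i)$, then the pattern occurs in $X$.

*Proof.* Let $I(x)$ and $J(x)$ be the sets of patterns occurring in $\{y:y<x\}$ and $\{y:y\le x\}$ respectively. For $x<y$ we have $I(x)\subseteq J(x)\subseteq I(y)$. These sets form a chain and all contain the empty pattern, so at most $\rho$ of them are distinct.

Make each $x$ with $I(x)\ne J(x)$ a point. Group the remaining elements into bands according to the value of $I(x)=J(x)$. The inclusions show that bands are convex, and that there are at most $\rho$ points and at most $\rho$ bands.

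We prove $A_1\dots A_i\in J(x_i)$ by induction on $i$. It suffices to show $A_1\dots A_{i-1}\in I(x_i)$, since we can then append $x_i$. This is trivial for $i=1$. If $c_{i-1}<c_i$, then $J(x_{i-1})\subseteq I(x_i)$. If $c_{i-1}=c_i$, this cell is a band, and $J(x_{i-1})=I(x_i)$. ∎

### 5.3 Templates

Let $L$ be $\mathbb Q$ or $\mathbb Z$. Let $\mathcal O$ have width at most $w$, where $1\le w\le n$. Define a finite set $\mathrm{Con}\subseteq L$ as follows.

- For $\mathbb Q$, it is the set of constants of $\mathcal O$.
- For $\mathbb Z$, it is $\{-\kappa,\dots,\kappa\}$, where $\kappa$ is the largest absolute value of a constant of $\mathcal O$, or 0 if there is none.

A *template* is a nonempty finite sequence of formal cells. Each cell $c$ is either a *point* with a set $A_c\subseteq\Gamma$, or a *band* with a family $F_c$ of nonempty subsets of $\Gamma$ of size at most $w$. The members of $\mathrm{Con}$ are assigned to points in strictly increasing order. For $\mathbb Z$, these points must be consecutive cells.

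A *tag* is a pair $(c,A)$ such that either $c$ is a point and $A=A_c$, or $c$ is a band and every nonempty subset of $A\subseteq\Gamma$ of size at most $w$ belongs to $F_c$.

The template defines a structure $M$.

- Its elements are the triples $(c,x,A)$, where $(c,A)$ is a tag and $x\in L$ is an *offset*. For a point $c$, all offsets are identified, so $c$ contributes one element.
- The order is lexicographic, using a fixed linear order on the subsets of $\Gamma$.
- Each constant denotes its assigned point.
- The predicate $B_\gamma$ holds of $(c,x,A)$ when $\gamma\in A$.

For $lo,hi\in L$, let $M[lo,hi]$ be the following substructure. It contains all points. It contains a band element $(c,x,A)$ when both of these hold: $x\ge lo$ or $c$ is the first cell; and $x\le hi$ or $c$ is the last cell.

*Each $M[lo,hi]$ embeds into $L$, preserving order and constants.* For $\mathbb Q$, it is a countable linear order with finitely many constants in the correct order. For $\mathbb Z$, every cell is finite, except that the first may have order type $\omega^*$ and the last may have order type $\omega$. So we can map it onto a convex set of integers, sending the point assigned to 0 to 0. The points assigned to $\mathrm{Con}$ are consecutive, so each receives its own value.

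**Lemma 9.** Put $N=(|\mathrm{Con}|+2n^3+1)(2\rho+1)$. Then $\mathcal O$ is consistent over $L$ exactly when there are a set $U$ and a template with at most $N$ cells such that

1. $M\models\Phi_U$, and
2. $\mathcal O_U$ is consistent over $M[lo,hi]$ for some $lo,hi\in L$.

*Proof.* Suppose 1 and 2 hold. The sentence $\Phi_U$ is universal, so it holds in $M[lo,hi]$. Lemma 7(i) and the embedding give a model of $\mathcal O$ over $L$.

Conversely, take a model over $L$. Delete each edge that is neither asserted in $\mathcal O$ nor listed in some $\mathrm{Wit}(d)$. The assertions, (Loc), (Ex) and (All) persist, so we still have a model. If $R$ is not crowded, no witness pair uses $R^-$. Hence every element now has at most $2n$ successors along $R$.

Apply Lemma 7(ii) to this model. It gives $U$ and sets $S_{a,p}=p(a)\subseteq L$. Put $\mathrm{col}(x)=\{\gamma:x\in S_\gamma\}$.

Call $x\in L$ a *pin* if $x\in\mathrm{Con}$, or if $x\in S_{a,p}$ for some $a$ and some $p$ that is not crowded. There are at most $|\mathrm{Con}|+2n^3$ pins. Make each pin a point. Apply Lemma 8 to each *gap*, meaning each maximal nonempty convex set without pins. This partitions $L$ into at most $N$ cells.

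For a point $c=\{x\}$, put $A_c=\mathrm{col}(x)$. For a band $c$, let $F_c$ consist of the nonempty sets of size at most $w$ that are contained in $\mathrm{col}(x)$ for some $x\in c$. This defines a template.

*Condition 2.* Choose $lo$ in the first cell and $hi$ in the last. Send each $x$ in a cell $c$ to $(c,x,\mathrm{col}(x))$. This embeds $(L,\bar S)$ into $M[lo,hi]$, and so transports our model of $\mathcal O_U$.

*Condition 1.* Take $(a,C)\in U$ with $C=\forall u_1{:}p_1,\dots,u_j{:}p_j.\Theta$, and take elements $\mu_i\in B_{a,p_i}$ of $M$. If $p_i$ is not crowded, the colour $(a,p_i)$ occurs only in the tags of pins, so $\mu_i$ is a pin. Thus $\mu_i$ lies in a cell of a gap for at most $w$ indices $i$.

In each gap, list the distinct elements $\mu_i$ in increasing order. Attach to each such element $\mu$ the set $\{(a,p_i):\mu_i=\mu\}$. These sets form a pattern. By the definition of tags, the set attached to an element of a cell $c$ is contained in $\mathrm{col}(x)$ for some $x\in c$. No point is repeated. By Lemma 8, the pattern occurs in that gap of $L$.

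Take such an occurrence in every gap, and keep the pins fixed. We obtain values $x_i\in S_{a,p_i}$ that satisfy the same comparisons and constant tests as the $\mu_i$. Since $a$ satisfies $C$, we have $\Theta(\bar x)$. Hence $\Theta(\bar\mu)$ holds. ∎

### 5.4 Proof of the upper bounds in Theorem 3

We always have $N\le2^{\mathrm{poly}(n)}$. So a template has at most $N2^m\le2^{\mathrm{poly}(n)}$ tags. We show that both conditions of Lemma 9 can be tested in time $2^{\mathrm{poly}(n)}$.

*Condition 1.* Each conjunct of $\Phi_U$ has at most $n$ variables. Only their tags and the relative order of their offsets matter. It suffices to try all tags with offsets in $\{1,\dots,n\}$.

*Condition 2.* Construct $\Pi_{\mathcal O_U}$ by Lemma 6. Convert it into a program over $L$ by storing tags in the states and keeping only offsets as arguments.

Each state other than $\mathsf{start}$ receives two extra arguments $lo,hi$. The start rules choose them, and all other rules pass them on unchanged. For each old rule and each assignment of tags to its variables, create one new rule. Once tags are fixed, each atom over $M$ becomes a truth value or a comparison of two offsets. Make these replacements, and add the bounds on offsets that define $M[lo,hi]$.

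A solution over $M[lo,hi]$ gives a solution of the new program, using offset 0 for points. Conversely, take a solution of the new program and the values $lo,hi$ of a rule instance justifying $\mathsf{start}$. The facts carrying these values decode to a solution over $M[lo,hi]$.

The new program is small and uses only $<$ and $=$. Lemma 5 decides it in time $2^{\mathrm{poly}(n)}$.

*Counting candidates.* A set $U$ and a template can be written with $N(m+1)^w\,\mathrm{poly}(n)$ bits. This is at most exponential, so guessing them gives the NExpTime bounds.

Now let $w$ be fixed and $|\mathrm{Con}|$ polynomial. The latter holds for $\mathbb Q$, and for $\mathbb Z$ with unary constants. The description then has polynomial length, so trying all candidates gives ExpTime. Width 1 over $\mathbb Z$ with binary constants is covered by Theorem 1.

Finally, consider an infinite set with equality. By Löwenheim–Skolem, a consistent ontology has a model that uses countably many values. So the set can be replaced by $\mathbb Q$. Together with Section 4, this proves Theorem 3. ∎

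## 6. Proof of Theorem 4

By Lemmas 6 and 7, it suffices to decide the following question for each $U$.

> $(\ast)$ Are there sets $B_\gamma\subseteq\mathcal D$ that satisfy $\Phi_U$ and over which $\Pi=\Pi_{\mathcal O_U}$ is solvable?

The predicates $B_\gamma$ occur only positively in $\Pi$. The sentence $\Phi_U$ is preserved by shrinking these sets and by increasing unions. We use a stabilisation argument familiar from well-structured transition systems [1].

Let $\beta$ be an $m$-colouring that interprets the predicates $B_\gamma$. Every fact is *$0$-derivable* under $\beta$. A fact is *$(j+1)$-derivable* if it is the head of a rule instance whose constraint is true under $\beta$ and whose body facts are $j$-derivable. Derivability persists when $\beta$ grows.

Let $X_j$ be the set of pairs $(F,\beta)$ such that the fact $F$ is $j$-derivable under some $m$-colouring $\beta'\supseteq\beta$ satisfying $\Phi_U$. Then $X_0\supseteq X_1\supseteq\cdots$. Each $X_j$ is closed under automorphisms and under shrinking $\beta$.

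For a fixed state, encode the arguments of $F$ by additional singleton colours. The sets $X_j$ then form a descending chain of downward closed sets in a well-quasi-order, so they stabilise. There are finitely many states, so $X_j=X_{j+1}$ for some $j$. For each state, $X_j$ is effectively definable in weak monadic second-order logic. Hence we can find such a $j$ and decide whether $(\mathsf{start},\emptyset)\in X_j$. We claim that this membership is equivalent to $(\ast)$.

Suppose $(\ast)$ holds. Unfold a solution to depth $j$, and restrict each $B_\gamma$ to the finitely many values used. This shows that $(\mathsf{start},\emptyset)\in X_j$.

Conversely, we maintain a colouring $\beta$ satisfying $\Phi_U$ and a finite queue of facts that are $j$-derivable under $\beta$. The membership lets us begin with the queue containing only $\mathsf{start}$.

Remove the first fact $F$. Then $(F,\beta)\in X_j=X_{j+1}$. So we can enlarge $\beta$, preserving $\Phi_U$, to make $F$ the head of a true rule instance with $j$-derivable body facts. Append these facts to the queue. The facts already in the queue remain $j$-derivable.

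Repeat this step for as long as the queue is nonempty. The union of the colourings satisfies $\Phi_U$. Every queued fact is eventually processed, and the chosen instances remain true by positivity. So the processed facts form a solution, and $(\ast)$ holds. ∎

**Corollary 10.** Let $G$ be a countably infinite homogeneous graph, with adjacency and equality as predicates. Then $\mathcal{ALCOI}(G)$ consistency is decidable exactly when $G$ or its complement is a disjoint union of cliques.

*Proof.* Complementation does not affect the problem. By Lachlan and Woodrow [11], up to complementation, $G$ is a disjoint union of cliques of equal size, the random graph, or the generic $K_r$-free graph for some $r\ge3$.

In the last two cases, $G$ contains every countable triangle-free graph as an induced subgraph. Take the graph whose edges join each $c_{ij}$ to $a_i$ and to $b_j$. The constraint "$u_3$ is adjacent to both $u_1$ and $u_2$" gives a pairing, so Theorem 2(b) applies.

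In the first case, a colouring is determined up to automorphism by a finite multiset of finite multisets of colour sets. Two applications of Higman's lemma [9], together with homogeneity, show that $\preceq$ is a well-quasi-order. Representing vertex $j$ of clique $i$ by the word $0^i1^{j+1}$ interprets $G$ in the infinite binary tree. Its weak monadic theory is therefore decidable by Rabin's theorem [15], and Theorem 4 applies. ∎
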